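\documentclass[12pt,leqno]{article}

\title{A computable force for which the Navier--Stokes equations have no computable Leray solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\newcommand{\el}{\ensuremath{\mathsf{EL}}}
\newcommand{\gc}{\ensuremath{\mathsf{GC}}}
\newcommand{\cn}{\ensuremath{\mathsf{CN}}}
\newcommand{\rca}{\ensuremath{\mathsf{RCA}}}
\newcommand{\wkl}{\ensuremath{\mathsf{WKL}}}
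\newcommand{\llpo}{\ensuremath{\mathsf{LLPO}}}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  A \emph{Leray solution} of the Navier--Stokes equations on \(\R^3\) is a weak solution that obeys the strong energy inequality.
  Every force in \(L^1_tL^2_x\) has one.
  We construct a computable force such that, for a fluid initially at rest, no Leray solution is computable on any initial time interval, even as a distribution.
  The force is computable in \(L^p_tL^2_x\) for every rational \(1 \leq p < 4/3,\) and the exponent \(4/3\) is sharp.
  This gives a negative answer, in Leray's class, to a question that goes back to Pour-El and Richards.
  Following Dorais, we detect nonconstructivity through sequential forms: a single force is made to pose infinitely many instances of the lesser limited principle of omniscience.
  The analytic input is the unstable vortex of Albritton, Bru\'e and Colombo.
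\end{abstract}

\section*{Introduction}

In~\cite{Leray}, Leray proved that the Navier--Stokes equations in three dimensions have global weak solutions of finite energy.
He obtained them by passing to a subsequence of approximate solutions, which gives no bound on the error of any one approximation.
Among the open problems that close their book~\cite{PR89}, Pour-El and Richards called for a recursion theoretic study of these equations.
Sun, Zhong and Ziegler~\cite{SZZ} took up the question whether computable data have computable solutions, and they answered it positively for local strong solutions in a planar square.
In three dimensions, the following basic statement has, as far as we know, remained undecided:
\begin{quote}
  \textit{If the force is computable and the fluid is initially at rest, then at least one Leray solution is computable.}
\end{quote}
The nonuniqueness theorem of Albritton, Bru\'e and Colombo~\cite{ABC} does not decide it, since in their example one of the solutions is given by an explicit formula in terms of the profile that defines the force.

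We approach the problem through an idea from intuitionistic analysis.
Extending work of Hirst and Mummert~\cite{HM}, Dorais~\cite{Dorais} showed that a suitably constructive proof of a statement \(\forall\xi(B(\xi) \to \exists\zeta A(\xi,\zeta))\) yields witnesses that depend continuously on \(\xi,\) and therefore yields the \emph{sequential form}
\[\forall\xi(\forall n B(\xi_n) \to \exists\zeta\forall n A(\xi_n,\zeta_n)).\]
A hidden discontinuity thus becomes visible as noncomputability once infinitely many instances are posed together.
His model case is the lesser limited principle of omniscience (\llpo).
Each of its instances has a computable solution, yet its sequential form is equivalent to the weak K\"onig lemma (\wkl).

Our first result (Proposition~\ref{P:Sign}) is that Leray solutions decide instances of \llpo, and that they do so even in the presence of a small unknown earlier disturbance.
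Our second result (Theorem~\ref{T:Sequential}) uses the scaling of the equations to pose a whole sequence of such instances with one force.
It follows (Corollary~\ref{C:Main}) that the displayed statement is false: there is a computable force all of whose Leray solutions compute a completion of Peano arithmetic.

The use of experiments at shrinking scales comes from the work of Aberth~\cite{Aberth}, Pour-El and Richards~\cite{PR79} and Simpson~\cite[\S IV.8]{Simpson} on Peano's existence theorem.
There, the solution is brought back to a known point after each experiment.
We have no such means of resetting a fluid.
Each experiment leaves an unknown residue, which the instability used in the next experiment will amplify.
We therefore weaken the instability until it is strong enough to separate two solutions but too weak to amplify a smooth residue to the same size.

Several analytic ideas are borrowed.
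The only deep result that we use is the linear instability theorem of~\cite{ABC}, which builds on work of Vishik~\cite{Vishik}.
That a weak self-similar instability survives regular perturbations is an idea of Jia and \v{S}ver\'ak~\cite{JS}; see also the gluing construction in~\cite{ABCglue}.
The choice of force that turns a linear instability into two exact solutions is due to Golovkin~\cite{Golovkin}, and was revived by Dolce and Mescolini.

\section{The equations and their data}

All vector fields are defined on \(\R^3.\)
We write \(\|\cdot\|\) for the \(L^2\) norm, \(L^2_\sigma\) and \(H^k_\sigma\) for the spaces of divergence free fields, \(\PP\) for the Leray projection, and \(L^pL^2\) for \(L^p(0,\infty;L^2).\)
We abbreviate \(a \otimes z + z \otimes a\) by \(a \odot z.\)
The equations with force \(f\) are
\begin{equation}\tag{NS}\label{NS}
  \partial_t u - \Delta u + \PP\dv(u \otimes u) = \PP f.
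\end{equation}

\begin{definition}
  Let \(f \in L^1L^2.\)
  A \emph{weak solution} on \([s,T]\) is a weakly continuous map \(u : [s,T] \to L^2_\sigma\) that lies in \(L^2(s,T;H^1)\) and satisfies \eqref{NS} in the sense of distributions.
  A \emph{Leray solution} on \([0,T]\) is a weak solution such that \(u(0) = 0\) and
  \begin{equation}\tag{E}\label{E}
    \tfrac12\|u(t)\|^2 + \int_s^t \|\nabla u\|^2 \leq \tfrac12\|u(s)\|^2 + \int_s^t (f,u) \qquad (s \leq t \leq T)
  \end{equation}
  holds for \(s = 0\) and for almost every \(s \in (0,T).\)
\end{definition}

\noindent
Leray's construction gives such a solution for every \(f \in L^1L^2\) and every \(T\); see~\cite{Leray} and \cite[Ch.~V]{Sohr}.
If \(\int_0^t \|f\| \leq \delta,\) then \eqref{E} with \(s = 0\) gives
\begin{equation}\label{E:Energy}
  \sup_{[0,t]}\|u\| \leq 2\delta, \qquad \int_0^t \|\nabla u\|^2 \leq 2\delta^2.
\end{equation}

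We need two classical facts.
The first is a case of weak--strong uniqueness~\cite{Serrin}, since \(H^1 \subseteq L^6.\)
The second is regularity for small data~\cite{Leray,FK}.

\begin{lemma}\label{L:WeakStrong}
  Let \(u\) be a Leray solution on \([0,T]\) for which \eqref{E} holds from time \(s.\)
  Let \(v \in L^4(s,T;H^1)\) be a weak solution on \([s,T]\) with the same force and with \(v(s) = u(s).\)
  Then \(u = v\) on \([s,T].\)
\end{lemma}

\begin{lemma}\label{L:Small}
  There is a constant \(C\) such that every sufficiently small \(b_0 \in H^1_\sigma\) is the initial value of a weak solution \(b \in C([0,3];H^1) \cap C([1,3];H^4)\) with zero force, and \(\|b(t)\|_{H^4} \leq C\|b_0\|_{H^1}\) for \(1 \leq t \leq 3.\)
\end{lemma}

For \(\ell > 0,\) put \((R_\ell u)(x,t) = \ell u(\ell x,\ell^2t).\)
If \(u\) is a Leray solution with force \(f,\) then \(R_\ell u\) is a Leray solution with force \(\ell^3f(\ell x,\ell^2t).\)
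This rescaling multiplies the \(L^pL^2\) norm of the force by \(\ell^{3/2-2/p}.\)

\subsection{Computable fields}

Fix \(\psi \in C_c^\infty(\R)\) with \(\int\psi \neq 0\) whose derivatives are uniformly computable.
A field in space, or in space and time, is \emph{basic} if each component is a rational linear combination of products of rational translates and dilates of \(\psi,\) with one factor for each variable.
Basic fields are dense in \(H^k,\) \(L^pL^2,\) \(C([s,t];H^2)\) and \(L^4(0,T;H^1).\)
A \emph{name} of an element of one of these spaces is a sequence of basic fields whose \(n\)-th term is within \(2^{-n}\) of it.
An element is \emph{computable} if it has a computable name.

A bounded linear or bilinear operator that maps basic fields to uniformly computable elements is computable, in the sense that it acts effectively on names; compare~\cite[Ch.~3]{PR89}.
This applies to derivatives, products, dilations, \(\PP,\) the heat semigroup and the Duhamel integrals below, all of which are given on basic fields by explicit formulas.

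For solutions we use a much weaker notion, which makes our result stronger.
An oracle \emph{computes} a solution \(u\) on \([0,T]\) if it computes the numbers
\[\pair{u}{\varphi} = \iint u \cdot \varphi \,dx\,dt\]
uniformly in the basic fields \(\varphi\) supported in \(\R^3 \times (0,T).\)
A name of \(u\) in any of the usual function spaces computes \(u\) in this sense.
When we say that \(u\) computes a set, we mean that the set can be computed from arbitrary approximations to these numbers.

\subsection{The linearized equation}

For \(a \in C([s,s'];H^2_\sigma),\) consider the equation
\begin{equation}\tag{L}\label{L}
  \partial_t z - \Delta z + \PP\dv(a \odot z) = 0.
\end{equation}
The space \(H^2\) is an algebra, and \(\|e^{t\Delta}\PP\dv F\|_{H^2} \leq Ct^{-1/2}\|F\|_{H^2}.\)
Hence the operator
\[(Kz)(t) = -\int_s^t e^{(t-\tau)\Delta}\PP\dv(a \odot z)(\tau)\,d\tau\]
satisfies \(\|K^n\| \leq C^n/\Gamma(1+n/2)\) on \(C([s,s'];H^2).\)
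A similar bound holds in the norm \(\sup_t (t-s)^{1/2}\|z(t)\|_{H^2}.\)
The solution of \eqref{L} with \(z(s) = z_0\) is the Neumann series \(\sum_n K^n e^{(\cdot-s)\Delta}z_0,\) and we denote its value at \(t\) by \(S_a(t,s)z_0.\)
For \(s < t \leq s+3\) we obtain
\begin{equation}\label{E:Linear}
\begin{aligned}
  \|S_a(t,s)z_0\|_{H^2} &\leq C\|z_0\|_{H^2},\\
  \|S_a(t,s)z_0\|_{H^2} &\leq C(t-s)^{-1/2}\|z_0\|_{H^1},
\end{aligned}
\end{equation}
where \(C\) depends only on a bound for \(\sup\|a\|_{H^2}.\)
The series also shows that \(S_a(t,s)\) depends continuously on \(a\) in the operator norm of \(H^2_\sigma,\) and that \(z_0 \mapsto S_a(\cdot,s)z_0\) is computable from \(H^2_\sigma\) to \(C([s,s'];H^2)\) when \(a\) is computable.
The inhomogeneous equation is solved by Duhamel's formula.

\section{Weak instability}

In this section we find a computable self-similar flow whose linearization grows at a rate strictly between \(t^0\) and \(t^{1/2}\) in scale invariant norms.

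\begin{definition}
  A \emph{profile} is a divergence free field \(U \in C_c^\infty(\R^3).\)
  Its flow is \(\bar u(x,t) = t^{-1/2}U(x/\sqrt t).\)
  On the complexification of \(H^2_\sigma,\) define
  \[(A_Uz_0)(x) = 2\,(S_{\bar u}(4,1)z_0)(2x),\]
  and let \(r(U)\) be the spectral radius of \(A_U.\)
\end{definition}

\noindent
Since \(R_\ell\bar u = \bar u,\) the maps \(R_\ell\) preserve equation \eqref{L} with coefficient \(\bar u.\)
So if \(z\) solves this equation on \([1,\infty),\) then
\begin{equation}\label{E:Powers}
  (R_{2^k}z)(1) = A_U^k\,z(1).
\end{equation}

The following is \cite[Theorem~1.3(A)]{ABC}.

\begin{theorem}[Albritton, Bru\'e and Colombo]\label{T:ABC}
  There are a profile \(U,\) a complex number \(\lambda\) with \(\operatorname{Re}\lambda > 0,\) and a nonzero complex divergence free field \(\eta \in \bigcap_k H^k\) such that
  \[\lambda\eta = \Delta\eta + \tfrac12(1 + x\cdot\nabla)\eta - \PP(U\cdot\nabla\eta + \eta\cdot\nabla U).\]
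\end{theorem}

\noindent
For this profile, \(t^{\lambda-1/2}\eta(x/\sqrt t)\) solves \eqref{L} with coefficient \(\bar u.\)
Thus \(A_U\eta = 4^\lambda\eta\) and \(r(U) > 1.\)
The theorem gives neither a useful upper bound on \(r(U)\) nor any computability.
We obtain both from the next lemma.

\begin{lemma}\label{L:Spectrum}
  For every profile \(U,\) the spectrum of \(A_U\) outside the closed unit disk consists of isolated eigenvalues with Riesz projections of finite rank.
  The function \(U \mapsto \max(1,r(U))\) is continuous for the \(H^2\) norm, and its value at \(0\) is \(1.\)
\end{lemma}

\begin{proof}
  For \(k \geq 1,\) the field \(A_0^kz\) is obtained by applying \(e^{(1-4^{-k})\Delta}\) to \(2^kz(2^k\cdot),\) whose \(L^2\) norm is \(2^{-k/2}\|z\|.\)
  Hence \(\|A_0^k\| \leq C2^{-k/2}\) and \(r(0) \leq 2^{-1/2}.\)

  Up to a dilation and a constant factor, \((A_U - A_0)z\) equals
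  \[\int_1^4 e^{(4-\tau)\Delta}\PP\dv\bigl(\bar u(\tau) \odot S_{\bar u}(\tau,1)z\bigr)\,d\tau.\]
  Suppose \(z_n \to 0\) weakly in \(H^2.\)
  Since \(\bar u(\tau)\) has compact support, Rellich's theorem gives \(\bar u(\tau) \odot S_{\bar u}(\tau,1)z_n \to 0\) in \(H^1.\)
  So the integrand tends to \(0\) in \(H^2\) for every \(\tau < 4.\)
  Its norm is at most \(C(4-\tau)^{-1/2},\) so the integral tends to \(0\) as well.
  Therefore \(A_U - A_0\) is compact, and the first assertion follows from the analytic Fredholm theorem.

  The operator \(A_U\) depends continuously on \(U,\) and the spectral radius is always upper semicontinuous.
  If \(r(U) > 1,\) surround an eigenvalue of modulus \(r(U)\) by a small circle.
  The corresponding Riesz projection varies continuously, so it stays nonzero for nearby profiles.
  This gives lower semicontinuity.
\end{proof}

\begin{proposition}\label{P:Profile}
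  There is a profile \(U\) which is the curl of a basic field and satisfies \(1 < r(U) < 2.\)
  Moreover, \(A_U\) has a computable eigenvalue \(\mu\) with \(|\mu| > 1\) and a computable eigenvector for \(\mu.\)
\end{proposition}

\begin{proof}
  Multiply the profile of Theorem~\ref{T:ABC} by a scalar running from \(0\) to \(1.\)
  By Lemma~\ref{L:Spectrum}, some multiple satisfies \(1 < r < 2,\) and this is an open condition.
  Every profile is the curl of a field in \(C_c^\infty,\) which we can approximate in \(H^3\) by basic fields.
  This gives \(U,\) and the operator \(A = A_U\) is then computable.

  Let \(\mu\) be an eigenvalue of modulus \(r(U).\)
  Take a circle with rational center and radius, contained in the resolvent set, which encloses \(\mu\) and no other point of the spectrum.
  Let \(M\) be an integer bounding the resolvent on this circle.
  For \(\zeta\) on the circle, we compute \((\zeta - A)^{-1}y\) within \(\eps\) by searching the projections of complex basic fields for an \(x\) with \(\|(\zeta - A)x - y\|_{H^2} < \eps/M.\)
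  The resolvent is Lipschitz on the circle, so Riemann sums compute the Riesz projection \(\Pi.\)

  The range of \(\Pi\) is finite dimensional, so it has a basis of computable vectors.
  The matrix of \(A\) in this basis is computable and has the single eigenvalue \(\mu.\)
  Thus \(\mu\) is computable, being the trace divided by the dimension.
  If \(e\) is one of the basis vectors, the last nonzero term of the sequence \((A-\mu)^ke\) is a computable eigenvector.
\end{proof}

From now on we fix this \(U,\) its flow \(\bar u,\) and a number \(\gamma\) such that
\[r(U) < 4^\gamma, \qquad 0 < \gamma < 1/2.\]
For a vector field \(z,\) a tensor field \(F\) and \(t > 0,\) define
\[|z|_t = \|\sqrt t\,z(\sqrt t\,\cdot)\|_{H^2}, \qquad [F]_t = \|t\,F(\sqrt t\,\cdot)\|_{H^2}.\]
These norms are scale invariant: \(|(R_\ell z)(t)|_t = |z(\ell^2t)|_{\ell^2t}.\)
For \(0 < t \leq 1\) we have
\begin{equation}\label{E:Products}
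  [a \otimes z]_t \leq C|a|_t|z|_t, \qquad [b \otimes z]_t \leq Ct^{1/2}\|b\|_{W^{2,\infty}}|z|_t.
\end{equation}
The factor \(t^{1/2}\) measures how little a smooth field is felt at small scales.
It is the reason for requiring \(\gamma < 1/2.\)

\begin{lemma}\label{L:Growth}
  Let \(s > 0\) and \(a = \vartheta(t)\bar u,\) where \(\vartheta\) is continuous, \(0 \leq \vartheta \leq 1,\) and \(\vartheta(t) = 1\) for \(t \geq 4s.\)
  Then for all \(t > s,\)
  \[|S_a(t,s)\PP\dv F|_t \leq C\,(t/s)^\gamma(1-s/t)^{-1/2}s^{-1}[F]_s,\]
  where \(C\) is independent of \(s\) and \(\vartheta.\)
\end{lemma}

\begin{proof}
  Let \(z(t) = S_a(t,s)\PP\dv F.\)
  The value of \(R_{\sqrt s}z\) at time \(1\) is \(s^{-1}\PP\dv(sF(\sqrt s\,\cdot)),\) so by scaling we may assume \(s = 1.\)
  For \(t \leq 4\) the claim is the second estimate in \eqref{E:Linear}.
  In particular \(\|(R_2z)(1)\|_{H^2} \leq C[F]_1.\)

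  The field \(R_2z\) solves \eqref{L} with coefficient \(\bar u\) on \([1,\infty).\)
  For \(4^k \leq t \leq 4^{k+1}\) with \(k \geq 1,\) the first estimate in \eqref{E:Linear} and equation \eqref{E:Powers} give
  \[|z(t)|_t \leq C\|(R_{2^k}z)(1)\|_{H^2} \leq C\|A_U^{k-1}\|\,[F]_1 \leq C4^{\gamma k}[F]_1.\qedhere\]
\end{proof}

\section{Sequential consequences of Leray's theorem}

We use the following form of \llpo.

\begin{definition}
  A \emph{signal} is a function \(\alpha : \N \to \{-1,0,1\}\) with at most one nonzero term.
  A \emph{sign} for \(\alpha\) is a number \(\sigma \in \{-1,1\}\) such that \(\alpha\) never takes the value \(-\sigma.\)
\end{definition}

\noindent
The principle \llpo\ says that every signal has a sign.
Its sequential form says that any two disjoint \(\Sigma^0_1\) sets can be separated, which is equivalent to \wkl\ \cite[Lemma~IV.4.4]{Simpson}.

We now attach a force to each signal.
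Let \(\eta\) be the eigenvector from Proposition~\ref{P:Profile}.
Multiplying by \(i\) if necessary, we may assume \(\operatorname{Re}\eta \neq 0.\)
Put \(W(t) = S_{\bar u}(t,1)\eta\) for \(t \geq 1.\)
Then \(R_2W = \mu W,\) since both sides solve \eqref{L} and agree at time \(1.\)
The formula
\[W = \mu^{-k}R_{2^k}W \qquad (t \geq 4^{-k})\]
therefore extends \(W\) to a solution on \((0,\infty).\)
This solution is computable in \(C([4^{-k},1];H^2),\) uniformly in \(k.\)
Since \(|\mu| > 1,\) the norms \(|W(t)|_t\) are bounded for \(t \leq 1.\)
After multiplying \(\eta\) by a positive rational number, we may assume that they are at most \(1.\)

Let \(c \in (0,1]\) be a rational number, to be fixed in Lemma~\ref{L:Stability}.
For \(\sigma = \pm1\) and \(0 < t \leq 1,\) put
\begin{gather*}
  w = c\operatorname{Re}W, \qquad u_\sigma = \bar u + \sigma w,\\
  g = \partial_t\bar u - \Delta\bar u + \bar u\cdot\nabla\bar u + w\cdot\nabla w.
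\end{gather*}
Since \(w\) solves \eqref{L} and \(\sigma^2 = 1,\) both fields \(u_\sigma\) solve \eqref{NS} with force \(g.\)
This is Golovkin's observation.

Fix a smooth function \(\chi : \R \to [0,1],\) computable together with its derivative, which is \(0\) for \(t \leq 1\) and \(1\) for \(t \geq 2.\)
For \(j \in \N,\) let \(\eps_j = 4^{-j-1}\) and \(\chi_j(t) = \chi(t/\eps_j).\)
Then \(v_{j,\sigma} = \chi_ju_\sigma\) vanishes for \(t \leq \eps_j\) and solves \eqref{NS} up to time \(1\) with force
\[g_{j,\sigma} = \chi_jg + \chi_j'u_\sigma + (\chi_j^2 - \chi_j)\,u_\sigma\cdot\nabla u_\sigma.\]
We set \(g\) and \(g_{j,\sigma}\) equal to zero for \(t \notin (0,1].\)
For a signal \(\alpha,\) define
\[g_\alpha = \begin{cases} g_{j,\sigma} & \text{if \(\alpha(j) = \sigma \neq 0,\)}\\ g & \text{if \(\alpha\) is identically zero.}\end{cases}\]

\begin{lemma}\label{L:Force}
  For each rational \(1 \leq p < 4/3,\) the forces \(g_\alpha\) are bounded in \(L^pL^2,\) and a name of \(g_\alpha\) in this space can be computed from \(\alpha.\)
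\end{lemma}

\begin{proof}
  Since \(|u_\sigma(t)|_t\) and \(|w(t)|_t\) are bounded for \(t \leq 1,\) scaling gives
  \[\|u_\sigma(t)\| \leq Ct^{1/4}, \qquad \|(u_\sigma\cdot\nabla u_\sigma)(t)\| + \|g(t)\| \leq Ct^{-3/4}.\]
  Also \(|\chi_j'(t)| \leq C/t,\) so \(\|g_{j,\sigma}(t)\| \leq Ct^{-3/4}.\)
  This proves boundedness.
  As \(g_{j,\sigma} = g\) for \(t \geq 2\eps_j,\) we also get
  \[\|g_{j,\sigma} - g\|_{L^pL^2} \leq C_p\,\eps_j^{1/p-3/4}.\]
  The forces \(g_{j,\sigma}\) are uniformly computable, because \(W\) is computable away from \(t = 0.\)
  Hence \(g\) is computable too.
  To approximate \(g_\alpha,\) read the first \(k\) terms of \(\alpha.\)
  If one of them is nonzero, we know \(g_\alpha.\)
  Otherwise \(g\) is within \(C_p\eps_k^{1/p-3/4}\) of \(g_\alpha.\)
\end{proof}

The next lemma is the main estimate.
The point is that its constants do not depend on \(j,\) although the flow \(v_{j,\sigma}\) is unstable throughout the interval \([2\eps_j,1].\)

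\begin{lemma}\label{L:Stability}
  There are a choice of \(c\) and constants \(\beta_0, C_0 > 0\) with the following property.
  Let \(b \in C([0,1];H^4_\sigma)\) solve \eqref{NS} with zero force, and suppose that \(\beta = \sup_t\|b(t)\|_{W^{2,\infty}} \leq \beta_0.\)
  Then for all \(j\) and \(\sigma\) there is a \(z \in C([0,1];H^2_\sigma),\) vanishing for \(t \leq \eps_j,\) such that \(b + v_{j,\sigma} + z\) solves \eqref{NS} with force \(g_{j,\sigma}\) and
  \[|z(t)|_t \leq C_0\beta\,t^{1/2} \qquad (0 < t \leq 1).\]
\end{lemma}

\begin{proof}
  Write \(v = v_{j,\sigma},\) \(\eps = \eps_j\) and \(a = \chi_j\bar u.\)
  Subtracting the equations for \(b\) and \(v,\) we see that \(z\) must satisfy
  \[\partial_tz - \Delta z + \PP\dv(a \odot z) = -\PP\dv G(z),\]
  where
  \[G(z) = b \odot v + (b + \sigma\chi_jw) \odot z + z \otimes z.\]
  Since \(G(0) = 0\) for \(t \leq \eps,\) it suffices to find a fixed point of
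  \[\Phi(z)(t) = -\int_\eps^t S_a(t,s)\PP\dv G(z)(s)\,ds\]
  in the space \(Y = C([\eps,1];H^2_\sigma)\) with norm \(\|z\|_Y = \sup_t t^{-1/2}|z(t)|_t,\) and to extend it by zero.

  We have \(|v(s)|_s \leq \|U\|_{H^2} + 1\) and \(|w(s)|_s \leq c.\)
  So \eqref{E:Products} gives, for \(\eps \leq s \leq 1,\)
  \begin{align*}
    [G(z)(s)]_s &\leq Cs^{1/2}\bigl(\beta + (c+\beta)\|z\|_Y + \|z\|_Y^2\bigr),\\
    [G(z)(s) - G(z')(s)]_s &\leq Cs^{1/2}\bigl(c + \beta + \|z\|_Y + \|z'\|_Y\bigr)\|z-z'\|_Y.
  \end{align*}
  Lemma~\ref{L:Growth} applies to \(S_a(t,s)\) for every \(s \geq \eps.\)
  Moreover,
  \[\int_0^t (t/s)^\gamma(1-s/t)^{-1/2}s^{-1/2}\,ds = t^{1/2}\int_0^1 \tau^{-\gamma-1/2}(1-\tau)^{-1/2}\,d\tau,\]
  and the last integral is finite because \(\gamma < 1/2.\)
  Hence there is a \(C_1 \geq 1,\) independent of \(j,\) \(\sigma,\) \(c\) and \(b,\) such that
  \begin{align*}
    \|\Phi(z)\|_Y &\leq C_1\bigl(\beta + (c+\beta)\|z\|_Y + \|z\|_Y^2\bigr),\\
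    \|\Phi(z) - \Phi(z')\|_Y &\leq C_1\bigl(c + \beta + \|z\|_Y + \|z'\|_Y\bigr)\|z-z'\|_Y.
  \end{align*}
  Choose \(c \leq 1/(4C_1),\) and choose \(\beta_0\) with \(C_1(1+4C_1)\beta_0 \leq 1/4.\)
  Then \(\Phi\) maps the closed ball of radius \(2C_1\beta\) into itself and has Lipschitz constant at most \(1/2\) there.
  Its fixed point is as required, with \(C_0 = 2C_1.\)
\end{proof}

We can now read a sign off any Leray solution, provided that the earlier forcing was small and was followed by a pause.

\begin{proposition}\label{P:Sign}
  There are rational numbers \(\delta, \kappa > 0,\) a computable real \(q,\) and a basic field \(\varphi\) supported in \(\R^3 \times (3,4)\) with the following property.
  Let \(\alpha\) be a signal, and let \(h\) be a force which vanishes for \(t > 1\) and satisfies \(\|h\|_{L^1L^2} \leq \delta.\)
  Let \(u\) be any Leray solution on \([0,4]\) with force
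  \[h(x,t) + g_\alpha(x,t-3).\]
  If \(\alpha(j) = \sigma \neq 0\) for some \(j,\) then \(\sigma(\pair{u}{\varphi} - q) > \kappa.\)
\end{proposition}

\begin{proof}
  The field \(w\) is continuous in time and \(w(1) \neq 0.\)
  So there are a basic field \(\varphi_0\) supported in \(\R^3 \times (1/2,1)\) and a rational \(\kappa > 0\) such that \(\pair{w}{\varphi_0} > 2\kappa.\)
  Put \(q = \pair{\bar u}{\varphi_0}\) and \(\varphi(x,t) = \varphi_0(x,t-3).\)

  Suppose \(\alpha(j) = \sigma \neq 0.\)
  By \eqref{E:Energy}, there is a time \(s \in (1,2)\) from which \eqref{E} holds and at which \(\|u(s)\|_{H^1} \leq 3\delta.\)
  If \(\delta\) is small, Lemma~\ref{L:Small} gives a solution \(b\) on \([s,4]\) with zero force and \(b(s) = u(s).\)
  Since \(H^4 \subseteq W^{2,\infty},\) it satisfies \(\|b(t)\|_{W^{2,\infty}} \leq C\delta\) for \(3 \leq t \leq 4.\)
  Take \(\delta\) so small that \(C\delta \leq \beta_0,\) and apply Lemma~\ref{L:Stability} to \(b(\cdot,\cdot+3)\) to obtain \(z.\)
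  Extend \(v_{j,\sigma}\) and \(z\) by zero to negative times.
  Then
  \[\tilde u(t) = b(t) + v_{j,\sigma}(t-3) + z(t-3)\]
  lies in \(C([s,4];H^1)\) and is a weak solution on \([s,4]\) with the same force as \(u.\)
  As \(\tilde u(s) = u(s),\) Lemma~\ref{L:WeakStrong} gives \(u = \tilde u\) on \([s,4].\)

  Since \(2\eps_j \leq 1/2,\) we have \(v_{j,\sigma} = \bar u + \sigma w\) on the support of \(\varphi_0.\)
  Therefore
  \[\sigma(\pair{u}{\varphi} - q) = \pair{w}{\varphi_0} + \sigma\pair{b}{\varphi} + \sigma\pair{z}{\varphi_0} > 2\kappa - C'\delta,\]
  where \(C'\) does not depend on \(j,\) \(\sigma,\) \(h\) or \(u.\)
  It remains to take \(\delta \leq \kappa/C'.\)
\end{proof}

\noindent
Thus the sign of any nonzero rational number within \(\kappa\) of \(\pair{u}{\varphi} - q\) is a sign for \(\alpha.\)
When \(\alpha\) is identically zero we have no control over \(u,\) but then both signs are correct.

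Taking \(h = 0\) already shows that the sequential form of Leray's theorem has the computational strength of \wkl.
The freedom to choose \(h\) lets us replace the sequence of forces by a single force.

\begin{theorem}\label{T:Sequential}
  To every sequence \(\xi = \langle\xi_n\rangle_{n=0}^\infty\) of signals we can assign a force \(f_\xi,\) vanishing for \(t > 1,\) such that:
  \begin{enumerate}
  \item[\upshape\bfseries(a)] For each rational \(1 \leq p < 4/3,\) a name of \(f_\xi\) in \(L^pL^2\) can be computed from \(\xi.\)
  \item[\upshape\bfseries(b)] For each \(T > 0,\) every Leray solution on \([0,T]\) with force \(f_\xi\) computes a sequence \(\langle\sigma_n\rangle_{n=0}^\infty\) such that \(\sigma_n\) is a sign for \(\xi_n\) for every \(n.\)
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let \(M\) bound \(\|g_\alpha\|_{L^1L^2}\) for all signals \(\alpha,\) and let \(\delta\) be as in Proposition~\ref{P:Sign}.
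  Choose an integer \(m \geq 1\) with \(M\sum_{i \geq 1}2^{-mi/2} \leq \delta.\)
  Put \(\ell_n = 2^{-m(n+1)}\) and
  \[f_\xi = \sum_{n=0}^\infty f_n, \qquad f_n(x,t) = \ell_n^{-3}\,g_{\xi_n}(x/\ell_n,\;t/\ell_n^2 - 3).\]
  The force \(f_n\) is supported in the time interval \([3\ell_n^2,4\ell_n^2],\) and its \(L^pL^2\) norm is at most \(C_p\ell_n^{2/p-3/2}.\)
  For \(p < 4/3\) these bounds decrease geometrically, so (a) follows from Lemma~\ref{L:Force}.

  For (b), let \(u\) be a Leray solution on \([0,T]\) and suppose \(4\ell_n^2 \leq T.\)
  Then \(R_{\ell_n}u\) is a Leray solution on \([0,4].\)
  Under this rescaling, the terms of \(f_\xi\) behave as follows.
  \begin{itemize}
  \item The term \(f_n\) becomes \(g_{\xi_n}(x,t-3).\)
  \item A term \(f_k\) with \(k < n\) becomes a force supported in \(t \geq 3\cdot4^m > 4,\) which plays no role.
  \item A term \(f_{n+i}\) with \(i \geq 1\) becomes a force supported in \(t \leq 4^{1-mi} \leq 1,\) of \(L^1L^2\) norm at most \(M2^{-mi/2}.\)
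  \end{itemize}
  The terms of the last kind add up to a force \(h\) as in Proposition~\ref{P:Sign}.
  So we obtain a sign for \(\xi_n\) by approximating
  \[\pair{R_{\ell_n}u}{\varphi} - q = \ell_n^{-4}\pair{u}{\varphi(\cdot/\ell_n,\cdot/\ell_n^2)} - q\]
  within \(\kappa\) by a nonzero rational number.
  The test field on the right is basic, uniformly in \(n.\)
  Only finitely many \(n\) have \(4\ell_n^2 > T,\) and their signs can be listed in the program.
\end{proof}

\begin{corollary}\label{C:Main}
  There is a force \(f,\) computable in \(L^pL^2\) for every rational \(1 \leq p < 4/3,\) such that for every \(T > 0,\) every Leray solution on \([0,T]\) with force \(f\) computes a complete consistent extension of Peano arithmetic.
  In particular, no such solution is computable.
\end{corollary}

\begin{proof}
  Let \(\xi_n(j) = 1\) if \(j\) is the least code of a proof of the \(n\)-th sentence in Peano arithmetic.
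  Let \(\xi_n(j) = -1\) if \(j\) is the least code of a proof of its negation, and let \(\xi_n(j) = 0\) otherwise.
  This is a computable sequence of signals; take \(f = f_\xi.\)
  By Theorem~\ref{T:Sequential}, every Leray solution computes a set that separates the provable sentences from the refutable ones.
  Any such set computes a completion of Peano arithmetic~\cite{JoSo}, and no completion is computable.
\end{proof}

\begin{remark}
  For \(T \geq 1\) the decoding in Theorem~\ref{T:Sequential} is uniform and does not consult \(\xi.\)
  Thus \wkl\ is strongly Weihrauch reducible to the problem of finding a Leray solution on \([0,1].\)
\end{remark}

\section{Applications}

It is instructive to compare Corollary~\ref{C:Main} with earlier negative results for partial differential equations.
In the example of Pour-El and Richards for the wave equation~\cite[Ch.~3]{PR89}, noncomputability comes from a loss of derivatives, and it disappears when the solution is measured in the energy norm.
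Our example persists for distributions, so no change among the usual norms removes it.
The Turing complete Euler flows of Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} concern undecidable properties of particle trajectories over unbounded time.
Here it is the velocity field itself that cannot be computed, on an arbitrarily short time interval.

\subsection{Unprovability of Leray's theorem}

We use the systems of~\cite{Dorais}: \rca\ is classical recursive comprehension, \el\ is intuitionistic analysis, \gc\ is the generalized continuity principle, and \cn\ is the set of almost negative theorems of \rca.
It is shown in \cite[\S2]{Dorais} that if \(B\) is almost negative, \(A\) belongs to a class \(\Gamma_K\) that contains all prenex formulas, and \(\el + \gc + \cn\) proves
\begin{equation}\tag{$*$}\label{E:Form}
  \forall\xi(B(\xi) \to \exists\zeta A(\xi,\zeta)),
\end{equation}
then \rca\ proves the sequential form of \eqref{E:Form}.

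Call \eqref{E:Form} a \emph{formalization of Leray's theorem} if \(A\) and \(B\) are arithmetical and the following holds for every name \(\xi\) of a force in \(L^1L^2\): the formula \(B(\xi)\) is true, and every \(\zeta\) satisfying \(A(\xi,\zeta)\) computes a Leray solution for this force on some interval \([0,T].\)
This leaves the coding of solutions almost entirely free.

\begin{proposition}
  Every \(\omega\)-model of \rca\ that satisfies a formalization of Leray's theorem satisfies \wkl.
  Hence no formalization is provable in \rca.
  No formalization with \(B\) almost negative and \(A \in \Gamma_K\) is provable in \(\el + \gc + \cn.\)
\end{proposition}

\begin{proof}
  Given a sequence \(\xi\) of signals in the model, Theorem~\ref{T:Sequential}(a) puts a name of \(f_\xi\) in the model.
  Arithmetical formulas are absolute for \(\omega\)-models, so the model contains a function that computes a Leray solution for \(f_\xi.\)
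  By Theorem~\ref{T:Sequential}(b), it contains a sequence of signs for \(\xi.\)
  It therefore satisfies \wkl.
  The computable functions form an \(\omega\)-model of \rca\ in which \wkl\ fails, which gives the second assertion.
  The third follows from the result of Dorais just quoted, since the sequential form of \eqref{E:Form} implies \eqref{E:Form}.
\end{proof}

\subsection{The exponent \(4/3\)}

The range of \(p\) in Corollary~\ref{C:Main} cannot be extended.
This is an effective reading of the usual local existence proof.

\begin{proposition}
  If \(f\) is computable in \(L^{4/3}(0,1;L^2),\) then for some \(T > 0\) the Leray solution on \([0,T]\) is unique and computable.
\end{proposition}

\begin{proof}
  For rational \(T \leq 1,\) let \(X = L^4(0,T;H^1)\) and put
  \[y(t) = \int_0^t e^{(t-s)\Delta}\PP f\,ds, \qquad Q(u,v)(t) = \int_0^t e^{(t-s)\Delta}\PP(u\cdot\nabla v)\,ds.\]
  For \(t \leq 1,\) the operator \(e^{t\Delta}\PP\) has norm at most \(Ct^{-1/2}\) from \(L^2\) to \(H^1,\) and at most \(Ct^{-3/4}\) from \(L^{3/2}\) to \(H^1.\)
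  Also \(\|u\cdot\nabla v\|_{L^{3/2}} \leq C\|u\|_{H^1}\|v\|_{H^1}.\)
  The Hardy--Littlewood--Sobolev inequality in time gives
  \[\|y\|_X \leq C\|f\|_{L^{4/3}(0,T;L^2)}, \qquad \|Q(u,v)\|_X \leq C\|u\|_X\|v\|_X,\]
  with \(C\) independent of \(T.\)
  For small \(T,\) the iterates of \(u \mapsto y - Q(u,u)\) starting from \(0\) converge geometrically in \(X.\)
  They are uniformly computable, so their limit \(u\) is computable.
  Since \(u \otimes u \in L^2(0,T;L^2),\) this limit lies in \(C([0,T];L^2_\sigma)\) and is a weak solution with \(u(0) = 0.\)
  By Lemma~\ref{L:WeakStrong}, every Leray solution on \([0,T]\) equals \(u.\)
\end{proof}

\noindent
Our force is singular at infinitely many times accumulating at \(0,\) and the proposition shows that some such roughness is needed for a failure on every initial interval.
We leave open whether a smooth computable force can have no computable Leray solution on some longer interval, and whether the same can happen with zero force and a computable initial velocity in \(L^2_\sigma.\)

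\end{document}
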